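\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Cone}{\mathrm{Cone}}

\begin{document}
\title[The variation operator, one Reeb chord at a time]{The variation operator of an isolated singularity, one Reeb chord at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Cho, Choa and Jeong attached to an isolated hypersurface singularity a variation operator on the wrapped Fukaya category of its Milnor fiber, and a monodromy Lagrangian Floer cohomology. They proved that the variation of every object is proper and that the cohomology categorifies the Seifert form. We give a shorter proof. The cone defining the cohomology is unchanged when a Lagrangian is wrapped past one Reeb chord: once the monodromy class is placed at that chord, only constant curves have to be counted. Their duality theorem then reduces to ordinary Poincar\'e duality. We also recover their exceptional collections for plane curve singularities of depth zero.
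\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to give a short proof of the main results of Bae, Cho, Choa and Jeong \cite{BCCJ} on the Floer theory of the variation operator.

Fix an isolated hypersurface singularity $f:(\C^n,0)\to(\C,0)$ with $n\geq 2$. Its Milnor fiber $M$ is a Liouville domain, and its monodromy $\rho$ is an exact symplectomorphism equal to the identity near $\partial M$. Classically, the map
\[
\var:H_{n-1}(M,\partial M)\to H_{n-1}(M),\qquad l\mapsto\rho_*l-l,
\]
is an isomorphism, and the Seifert form is $S(v_1,v_2)=\var^{-1}(v_1)\bullet v_2$; see \cite{AGV}.

We begin with some background. Seidel \cite{Se01} studied the fixed point Floer cohomology of such maps, and McLean \cite{Mc19} used it to detect the multiplicity of $f$. Fern\'andez de Bobadilla and Pe{\l}ka \cite{BP} found a symplectic representative of $\rho$ whose only fixed points fill a collar of $\partial M$. In \cite{BCCJ}, this collar gives a class $\Gamma\in SH^0(\rho^{-1})$, the \emph{monodromy class}, which we recall in Section \ref{sec:Gamma}. It acts on the wrapped Fukaya category $\WF(M)$, over a field $\K$, by the twisted closed-open map and by the twisted cap action.

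\begin{defn}[\cite{BCCJ}]
The \emph{variation} of $L$ is
\[
\V(L)=\Cone\big(\CO_L(\Gamma):L\to\rho L\big).
\]
The \emph{monodromy Lagrangian Floer cohomology} $HF^*_\rho(L_1,L_2)$ is the cohomology of
\[
\Cone\big(\cap\Gamma:CW^*(\rho L_1,L_2)\to CW^*(L_1,L_2)\big).
\]
\end{defn}

The following statement collects the three main theorems of that paper.

\begin{thm}[{\cite[Theorems 1.3, 1.6, 1.8]{BCCJ}}; see Section \ref{sec:main}]\label{thm:main}
Let $L,L_1,L_2$ be objects of $\WF(M)$.
\begin{enumerate}
\item $HF^*_\rho(L_1,L_2)\cong HW^*(\V(L_1)[-1],L_2)\cong HW^*(\rho L_1,\V(L_2))$.
\item $HF^*_\rho(L_1,L_2)$ is finite-dimensional, and $\V(L)$ is a proper object.
\item $\chi(HF^*_\rho(L_1,L_2))=(-1)^nS(v_2,v_1)$, where $v_i=\var[L_i]$ is the class of $\V(L_i)$.
\item There is a canonical isomorphism $HF^*_\rho(L_1,L_2)\cong HF^{n-2-*}_\rho(L_2,\rho L_1)^\vee$.
\item There is a long exact sequence
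\begin{multline*}
\cdots\to HF_\rho^{n-1-*}(L_2,L_1)^\vee\to HW^*(\V(L_1),\V(L_2))\\
\to HF^*_\rho(L_1,L_2)\to HF_\rho^{n-2-*}(L_2,L_1)^\vee\to\cdots.
\end{multline*}
\end{enumerate}
\end{thm}

In (3) we normalize signs by $\chi(HF^*(K,L))=K\bullet L$, as the proof in \cite{BCCJ} does. Using the complex orientation instead multiplies both $\bullet$ and $S$ by $(-1)^{n(n-1)/2}$.

In Section \ref{sec:finite}, we prove the result on which (2)--(5) rest.

\begin{thm}[See Theorem \ref{thm:finite}]\label{thm:intro}
If $\partial L_1\cap\partial L_2=\emptyset$, then $HF^*_\rho(L_1,L_2)$ is computed by the cone of the cap action on unwrapped Floer complexes.
\end{thm}

The idea is as follows. Wrapping past one Reeb chord adds a single generator $p$ to each of the two complexes in the cone. The cocycle $\Gamma$ is the sum of the minima of a Morse function on $\partial M$, and we are free to choose this function anew for each chord. We put its minimum at $p$. Then a curve joining the two copies of $p$ has zero area. It is therefore constant, and the two new generators cancel.

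In Section \ref{sec:curves}, we apply this to curve singularities. The terminology is recalled there.

\begin{thm}[{\cite[Theorem 1.14]{BCCJ}}; see Section \ref{sec:curves}]\label{thm:ec}
Let $n=2$, and let $(V_1,\dots,V_\mu)$ be the distinguished collection of vanishing cycles of an A'Campo divide of depth $0$. There is an exceptional collection of arcs $(K_1,\dots,K_\mu)$, adapted to $(V_1,\dots,V_\mu)$, with $\V(K_i)\simeq V_i[1]$.
\end{thm}

Here $V_i$ carries a suitable one of its two spin structures, a choice that \cite{BCCJ} leaves implicit. We do not treat the further result of \cite{BCCJ} on compact representatives of $\V(L)$ for $n>2$.

\subsection{Relation to earlier works}
The only earlier proof of Theorem \ref{thm:main} that we know is that of \cite{BCCJ}. The idea that $\Gamma$ cancels the generators at infinity, as seen through the action filtration, comes from that paper. So do the argument for (1) and the passage from (4) to (5).

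To find the leading term of $\cap\Gamma$, the proof in \cite[Sections 4.2--4.5 and 5.4]{BCCJ} builds open and closed local Floer cohomologies, local PSS maps and their inverses, and homotopies comparing these with Morse theory. A limiting argument confines all the curves involved to a collar. For (4), it uses Ganatra's smooth Calabi--Yau structure \cite{Ga} and a theorem of Brav and Dyckerhoff \cite{BD}. We replace the first group of arguments by Stokes' theorem and the regularity of a constant map, and the second by rotating a strip. Beyond the definition of $\Gamma$ and classical facts about Milnor fibers, Theorem \ref{thm:main} then needs only the usual gluing and invariance properties of Floer theory.

Our techniques have precedents. Operations defined by flat fibrations are Seidel's \cite{Se01,Se03}, and reading off the leading term of a filtered map from curves of zero energy is familiar from \cite{Se03}. Crossing one chord at a time is the viewpoint of the wrapping exact triangle of Ganatra, Pardon and Shende \cite{GPS24}, although we do not use that triangle. The arcs in Section \ref{sec:curves} are those of \cite{BCCJ}; see \cite{BCCJP} for a topological extension to higher depth. Finally, \cite{BCCJ} describes another route to its theorems through the cup and cap functors. That route depends on a conjectural identification of $\Gamma$ with a count of sections, which we do not need.

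\section{The monodromy class and its cap action}\label{sec:Gamma}

In this section we recall $\Gamma$ and define the unwrapped cones. We absorb all Hamiltonian terms into the symplectomorphism and the Lagrangians, so that every curve is $J$-holomorphic. Sections \ref{sec:Gamma} and \ref{sec:finite} are valid over $\Z$, and hence over $\K$.

\subsection{Conventions}
Let $\widehat M=M\cup([1,\infty)\times\partial M)$ be the completion, with Liouville form $\lambda$ and radial coordinate $r$ on the end. We use $\omega=d\lambda$ and $\iota_{X_H}\omega=-dH$, so that $r$ generates the Reeb flow. Lagrangians are exact, graded, spin, and conical at infinity. We write $\partial L$ for the Legendrian at infinity and $f_L$ for a primitive of $\lambda|_L$.

Suppose $\phi^*\lambda-\lambda=dF$. For the time-one map of an autonomous $H$ we take $F=\int_0^1(\lambda(X_H)-H)\circ\phi_H^t\,dt$. We give $\phi K$ the primitive $(f_K+F)\circ\phi^{-1}$. The actions of $x\in K\cap L$ and of $q\in\mathrm{Fix}(\phi)$ are
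\[
\A_{K,L}(x)=f_L(x)-f_K(x),\qquad \A_\phi(q)=-F(q).
\]
Thus a fixed point $q$ lying on $K\cap L$ satisfies
\begin{equation}\label{eq:add}
\A_{\phi K,L}(q)=\A_{K,L}(q)+\A_\phi(q).
\end{equation}

\subsection{The class $\Gamma$}
The definition of $\Gamma$ relies on the following theorem.

\begin{thm}[\cite{BP}, {\cite[Section 5]{Mc19}}]\label{thm:BP}
The monodromy $\rho$ can be chosen so that, for every small $\epsilon>0$, the map $\phi^1_{H_0}\circ\rho^{-1}$ has no fixed point in $M$ for some Hamiltonian $H_0$ equal to $-\epsilon r$ near $\partial M$.
\end{thm}

The grading of $\rho$ comes from the form $dz_1\wedge\dots\wedge dz_n/df$. Along the boundary of the Milnor ball, the fibration and this form both extend over the origin of the base. Hence the grading of $\rho$ is trivial near $\partial M$.

Fix a convex function $k(r)$ with $k=-r$ for $r\leq 3/2$, $k'(2)=0$, $k''(2)>0$, and $k'=1$ for $r\geq3$. Fix a cutoff function $\beta(r)$ supported in $(3/2,3)$ and equal to $1$ near $2$. For a small Morse function $g$ on $\partial M$ and a number $T\geq1$, put
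\[
G(r,y)=k(r)+\beta(r)g(y),\qquad G_T(r,y)=T\,G(r/T,y).
\]
The dilation $r\mapsto Tr$ conjugates the flow of $G$ to that of $G_T$. Let $H$ equal $H_0$ on $M$ and $\epsilon G_T$ on the end, and set
\[
\phi=\phi_H^1\circ\rho^{-1}.
\]
We call $\phi$ a \emph{model}. For $\epsilon$ small, independently of $T$, its fixed points are the points $(2T,z)$ with $z\in\mathrm{Crit}(g)$. They are nondegenerate, and the degree of $(2T,z)$ is the Morse index of $z$. Continuation maps identify the groups $HF^*(\phi)$ for all models with $HF^*(\rho^{-1},+)$.

If $g$ is small enough, $CF^*(\phi)$ is the Morse complex of $g$ \cite{CFHW}, and $\Gamma$ is by definition the class of the sum of the local minima. We use the same letter for its image in any other model, and in $SH^0(\rho^{-1})$. From now on, $g$ has exactly one local minimum on each component $N$ of $\partial M$. Let $p_N$ be the corresponding fixed point.

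\begin{lemma}\label{lem:Gamma}
In every model, $\Gamma=\sum_N\pm p_N$.
\end{lemma}

\begin{proof}
We first note that distinct components of $\partial M$ lie in distinct Nielsen classes of $\rho$. This is vacuous for $n\geq3$, when $\partial M$ is connected. For $n=2$, a path $c$ joining two components with $\rho(c)$ homotopic to $c$ rel endpoints would give a nonzero class in the kernel of $\var$.

Hence $CF^*(\phi)$ splits over the components $N$, and continuation maps respect the splitting. By definition, the $N$-component of $\Gamma$ generates $H^0(N;\Z)=\Z$. In any model, the $N$-summand of the complex vanishes in negative degrees and is $\Z p_N$ in degree zero. The claim follows.
\end{proof}

\subsection{Holomorphic strips}
Consider holomorphic maps $u$ from $\R\times[0,1]$ to $\widehat M$, with lower edge on $K$ and upper edge on $L$. The input $x_+$ is at $s=+\infty$ and the output $x_-$ is at $s=-\infty$. The almost complex structure is domain-dependent and of contact type at infinity. We allow two modifications.
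\begin{enumerate}
\item[(a)] There is a puncture at $(s_0,1/2)$, where $u$ converges to a fixed point $q$ of $\phi$, and a cut from the puncture down to the lower edge. Across the cut, $u(s_0^-,t)=\phi(u(s_0^+,t))$. To the left of the cut, the lower edge lies on $\phi K$.
\item[(b)] The upper edge satisfies $u(s,1)\in\phi_h^{-\sigma(s)}(L)$. Here $h\geq0$ is linear in $r$ at infinity, and $\sigma$ is nonincreasing, equal to $1$ for $s\ll0$ and to $0$ for $s\gg0$.
\end{enumerate}
Modification (a), with $s_0=0$ and $\Gamma$ inserted at the puncture, defines the cap action
\[
\cap\Gamma:CF^*(K,L)\to CF^*(\phi K,L).
\]
Modification (b) defines the continuation map $c$. Both together, with $s_0\in\R$ varying, define a homotopy $P$ between $c\circ(\cap\Gamma)$ and $(\cap\Gamma)\circ c$. Compactness follows as usual from exactness and the maximum principle for $r\circ u$. Nonconstant curves are regular for generic $J$.

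By Stokes' theorem,
\begin{equation}\label{eq:energy}
0\leq\int u^*\omega\leq\A(x_-)-\A(x_+)-\A_\phi(q),
\end{equation}
where the last term is absent if there is no puncture. Indeed, the area differs from the right-hand side by $\int\sigma'(s)\,h(u(s,1))\,ds\leq0$. The area vanishes only if $u$ is constant.

\begin{lemma}\label{lem:constant}
Let $u$ be a constant solution of index zero, at a point near which the boundary condition does not move. Then $u$ is regular, so it contributes $\pm1$.
\end{lemma}

\begin{proof}
An element $\xi$ of the kernel of the linearized operator is a holomorphic section of a flat symplectic vector bundle. It has locally constant Lagrangian boundary conditions and decays exponentially on the ends. By Stokes' theorem, its energy is $\frac12\int_{\partial}\omega(\xi,d\xi)=0$. So $\xi$ is locally constant, and therefore zero. An injective operator of index zero is surjective.
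\end{proof}

\subsection{Unwrapped cones}
Call $(K,L)$ \emph{separated} if $\partial K\cap\partial L=\emptyset$. For such a pair, take $\epsilon$ small compared with the lengths of the Reeb chords between $\partial K$ and $\partial L$, and make $L$ transverse to $K$ and $\phi K$. Define the finitely generated complex
\[
C(K,L)=\Cone\big(\cap\Gamma:CF^*(K,L)\to CF^*(\phi K,L)\big).
\]
Let $L^a$ be the image of $L$ under a Hamiltonian isotopy which at infinity is the Reeb flow for time $-a$. If $a\geq0$ is not the length of a chord from $\partial K$ to $\partial L$, we have the chain map
\[
\kappa:C(K,L)\to C(K,L^a),\qquad \kappa(x,x')=(cx,\ cx'\pm Px).
\]
We use two standard properties. Both follow from the usual parametrized moduli spaces; see \cite{Se01,Se08,Ulj,Rit}.
\begin{enumerate}
\item[(I)] Up to canonical isomorphism, $H^*C(K,L)$ and the maps induced by $\kappa$ depend neither on $J$, nor on the model, nor on Hamiltonian isotopies through separated pairs. These maps are compatible with composition. The isomorphisms are canonical because the spaces of Hamiltonians and almost complex structures are contractible and $CF^{-1}(\phi)=0$.
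\item[(II)] $HF^*_\rho(L_1,L_2)=\varinjlim_a H^*C(\rho L_1,L_2^a)$.
\end{enumerate}
For (II), note that $\phi\rho L_1=\phi_H^1(L_1)$ is a push-off of $L_1$. Continuation maps to a quadratic Hamiltonian identify $\varinjlim HF^*$ with $HW^*$ and commute with the cap action up to homotopy. The five lemma then gives the statement for cones.

\section{A finite model for $HF^*_\rho$}\label{sec:finite}

In this section we show that all the maps in the direct system (II) are isomorphisms.

\begin{prop}\label{prop:wall}
Let $(K,L)$ be separated. Suppose that exactly one Reeb chord from $\partial K$ to $\partial L$ has length at most $b$, that it is nondegenerate, and that its length $\ell$ is less than $b$. Then $\kappa:C(K,L)\to C(K,L^b)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By (I), we may assume that $K$ and $L$ are conical near $\partial M$ and on the whole end, and we may choose the remaining data freely.

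\emph{Step 1: place the minimum at the chord.}
Let $y\in\partial K$ be the initial point of the chord. Choose $g$ with its unique global minimum at $y$. Choose a convex function $h(r)$ which vanishes on $M$ and for $r\leq3/2$, with
\[
h'(2)=\ell,\qquad h''(2)>0,\qquad h'=b\ \text{ for }r\geq3.
\]
Take $L^b=\phi_h^{-1}(L)$. On the end, $K$ is disjoint from $L$. It meets $L^b$ there only at $p=(2,y)$, because $h'(r)$ is a chord length only for $r=2$. This intersection is transverse, since the chord is nondegenerate and $h''(2)>0$.

The point $p$ is also a critical point of $G$. Choose $\epsilon$ so small that, for $0\leq t\leq\epsilon$, the cone $K$ moved by $\phi_G^t$ still misses $L$ and meets $L^b$ only at $p$, transversally. Then perturb $L$ inside $M$ to be transverse to $K$ and $\phi K$.

Each of $CF^*(K,L^b)$ and $CF^*(\phi K,L^b)$ is now generated by $p$ and by points of $M$. The latter are exactly the generators of $CF^*(K,L)$ and $CF^*(\phi K,L)$, respectively. The two copies of $p$ have the same degree, since transversality at $p$ persists for $0\leq t\leq\epsilon$.

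\emph{Step 2: stretch the end.}
Replace $G$ by $G_T$ and $h$ by $Th(r/T)$, changing nothing on $M$. This dilates the picture on the end, so Step 1 remains valid with $p=(2T,y)$. The generators in $M$ keep their actions, while
\[
\A_{K,L^b}(p)=T\big(h(2)-2\ell\big)+O(1),\qquad \A_\phi(2T,z)=\epsilon T\,G(2,z)+O(1).
\]
Here $h(2)-2\ell<0$ and $G(2,z)<0$. We can therefore fix $T$ so large that:
\begin{enumerate}
\item[(i)] $\A_{K,L^b}(p)$ is less than the action of every generator in $M$;
\item[(ii)] $\A_\phi(p)<0$, and $\A_\phi(p)<\A_\phi(q)$ for every other fixed point $q$.
\end{enumerate}
By \eqref{eq:add}, the action $\A_{\phi K,L^b}(p)$ is then also less than that of every generator in $M$.

\emph{Step 3: $\kappa$ is an isomorphism onto the span of the generators in $M$.}
No curve with input $x_+\in M$ has output $p$. For curves without a puncture, this follows from \eqref{eq:energy} and Step 2. For a curve with a puncture,
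\[
\A(x_-)\geq\A(x_+)+\A_\phi(q)>\A_{K,L^b}(p)+\A_\phi(p)=\A_{\phi K,L^b}(p).
\]
So $c$ and $P$ take values in the span of the generators in $M$. By \eqref{eq:energy}, a continuation strip either strictly increases the action or is constant. Lemma \ref{lem:constant} gives
\[
c(x)=\pm x+(\text{terms of higher action})
\]
in both complexes. Thus $\kappa$ is triangular with diagonal entries $\pm1$, which proves the claim.

\emph{Step 4: the quotient is acyclic.}
The cokernel of $\kappa$ has two generators, the two copies of $p$. Its differential counts punctured strips with $x_+=x_-=p$. By \eqref{eq:add} and \eqref{eq:energy}, such a strip has area at most $\A_\phi(p)-\A_\phi(q)$. By (ii), this forces $q=p$, and the strip is the constant one.

This constant solution has index zero, because $p$ has degree zero as a fixed point and the same degree in both Lagrangian complexes. It contributes $\pm1$ by Lemma \ref{lem:constant}. The coefficient of $p$ in $\Gamma$ is $\pm1$ by Lemma \ref{lem:Gamma}. So the differential of the cokernel is an isomorphism between its two terms.
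\end{proof}

\begin{thm}\label{thm:finite}
If $\partial L_1\cap\partial L_2=\emptyset$, the natural map $H^*C(\rho L_1,L_2)\to HF^*_\rho(L_1,L_2)$ is an isomorphism.
\end{thm}

\begin{proof}
By (I), we may perturb $L_2$ slightly. For a generic perturbation, the chords from $\partial L_1$ to $\partial L_2$ are nondegenerate. They also have distinct lengths: two chords of equal length have different endpoints on $\partial L_2$, so their lengths can be varied independently.

There are then finitely many chords below any given length. Choose $0=a_0<a_1<\cdots$ tending to infinity and avoiding the lengths, with at most one length in each interval $(a_j,a_{j+1})$. Each map
\[
C(\rho L_1,L_2^{a_j})\to C(\rho L_1,L_2^{a_{j+1}})
\]
is a quasi-isomorphism, by (I) or by Proposition \ref{prop:wall} for the pair $(\rho L_1,L_2^{a_j})$. Now apply (II).
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

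We prove the five parts of Theorem \ref{thm:main} in order.

\subsection{Relation with the variation}
In the wrapped cap action, slide the puncture along its cut to the lower edge. In the limit, a punctured disc splits off and computes $\CO_{L_1}(\Gamma)$. So $\cap\Gamma$ is chain homotopic to precomposition with $\CO_{L_1}(\Gamma)$. The cone of this map is $CW^*(\V(L_1)[-1],L_2)$.

Alternatively, first apply $\rho$ to the half of the strip containing the output. This moves the cut to the upper edge and identifies the target with $CW^*(\rho L_1,\rho L_2)$. Sliding the puncture upward gives postcomposition with $\CO_{L_2}(\Gamma)$, whose cone is $CW^*(\rho L_1,\V(L_2))$. This proves (1).

In particular, $HF^*_\rho(L_1,L_2)$ depends only on the isomorphism class of $L_2$. After a Hamiltonian isotopy, we may therefore assume that $\partial L_1\cap\partial L_2=\emptyset$.

\subsection{Properness and the Seifert form}
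By Theorem \ref{thm:finite}, $HF^*_\rho$ is finite-dimensional. By (1), for every $L'$,
\[
HW^*(\V(L),L')\cong HF^{*-1}_\rho(L,L'),\qquad HW^*(L',\V(L))\cong HF^*_\rho(\rho^{-1}L',L).
\]
This proves (2). The Euler characteristic of $C(\rho L_1,L_2)$ is
\[
L_1\bullet L_2-\rho L_1\bullet L_2=-v_1\bullet[L_2]=(-1)^n\,[L_2]\bullet v_1=(-1)^nS(v_2,v_1).
\]
This proves (3).

\subsection{Duality}
Put $K=\rho L_1$ and $L=L_2$. Given a curve $u$ counted by $\cap\Gamma:CF^*(K,L)\to CF^*(\phi K,L)$, define
\[
w(s,t)=\begin{cases}u(-s,1-t)&(s<0),\\ \phi^{-1}\big(u(-s,1-t)\big)&(s>0).\end{cases}
\]
The jump along the old cut disappears, and a jump by $\phi$ appears below the puncture. The upper edge of $w$ lies on $K$. Its lower edge lies on $\phi^{-1}L$ for $s>0$ and on $L$ for $s<0$. So, with the transported $J$, the curve $w$ is counted by
\[
\cap\Gamma:CF^*(\phi^{-1}L,K)\to CF^*(L,K).
\]
It has the same fixed point at the puncture as $u$, and the roles of input and output are exchanged. The assignment $u\mapsto w$ is a bijection. Hence the two cap actions are transposes of each other, up to sign, under the Poincar\'e duality $CF^*(K,L)\cong CF^{n-1-*}(L,K)^\vee$. Taking cones gives
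\[
H^*C(K,L)\cong H^{n-2-*}C(\phi^{-1}L,K)^\vee.
\]
Now $\phi^{-1}L=\rho(\phi_H^{-1}L_2)$ is a Hamiltonian deformation of $\rho L_2$ which is small at infinity. Theorem \ref{thm:finite}, applied to both sides, yields
\[
HF^*_\rho(L_1,L_2)\cong HF^{n-2-*}_\rho(L_2,\rho L_1)^\vee.
\]
The same rotation turns continuation maps and their homotopies into their transposes, so this isomorphism commutes with continuation. Any two choices of the isotopy separating $\partial L_2$ from $\partial L_1$ admit a common further wrapping. Thus the isomorphism is independent of choices, which proves (4).

Finally, apply $HW^*(-,\V(L_2))$ to the triangle $L_1\to\rho L_1\to\V(L_1)$. By (1) and (4),
\begin{align*}
HW^*(\rho L_1,\V(L_2))&\cong HF^*_\rho(L_1,L_2),\\
HW^*(L_1,\V(L_2))&\cong HF^*_\rho(\rho^{-1}L_1,L_2)\cong HF_\rho^{n-2-*}(L_2,L_1)^\vee.
\end{align*}
The resulting long exact sequence is (5). \qed

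\section{Exceptional collections in depth zero}\label{sec:curves}

In this section we prove Theorem \ref{thm:ec}. Here $n=2$, and $\bullet$ refers to the complex orientation. The Dehn twist $\tau$ along $V$ therefore acts on homology by $x\mapsto x-(x\bullet V)V$. As usual on a surface, we identify exact curves and arcs with their isotopy classes.

A collection $(K_i)$ is \emph{exceptional} if $HF^*_\rho(K_i,K_i)$ is $\K$ in degree zero and $HF^*_\rho(K_i,K_j)=0$ for $i>j$. It is \emph{adapted} to $(V_i)$ if each $K_i$ meets $V_i$ once and positively, misses $V_j$ for $j>i$, and satisfies $K_i\bullet V_j=V_i\bullet V_j$ for $j<i$.

\subsection{Construction of the arcs}
The complementary regions of a divide have signs, and each is either bounded or \emph{outer}. Depth $0$ means that every double point touches an outer region and every bounded region shares an edge with an outer one. We use A'Campo's description of the Milnor fiber \cite{AC}; see also \cite[Construction 3.8]{PS}.

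The surface $M$ has an annulus $(\R/4\Z)\times[-1,1]$, with coordinates $(s,t)$, for each double point, and a band for each edge. The bands are attached to $t=1$ near $s\in[0,1]\cup[2,3]$, and to $t=-1$ near $s\in[1,2]\cup[3,4]$. The cores of the annuli are the vanishing cycles of type $0$.

Each region gives a curve which runs through the bands of its edges. It crosses the annuli along segments $s=j$, with $j$ even for positive regions and odd for negative ones. The two curves in a band cross once. Bounded regions give the vanishing cycles of types $\pm$, and outer regions give auxiliary arcs. All of these can be oriented so that, at each crossing,
\begin{equation}\label{eq:signs}
V^+\bullet V^0=V^0\bullet V^-=V^+\bullet V^-=+1.
\end{equation}
Cycles of the same type are disjoint. The cycles are ordered by type, $-<0<+$, and $\rho$ is isotopic to $\tau_1\cdots\tau_\mu$ relative to the boundary.

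\begin{lemma}\label{lem:arcs}
In depth $0$, for each $i$ there is an arc $K_i$ which meets $V_i$ once and misses $V_j$ for $j>i$, and such that $\tau_iK_i$ is isotopic rel endpoints to an arc missing $V_j$ for $j<i$.
\end{lemma}

\begin{proof}
Suppose $V_i$ has type $\pm$. Let $A$ be the cocore of the band of an edge which its region shares with an outer region. Then $A$ meets $V_i$ once and meets no other vanishing cycle. Take $K_i=A$ for type $-$, and $K_i=\tau_i^{-1}A$ for type $+$.

Suppose $V_i$ has type $0$. Apply \eqref{eq:signs} to the triangle formed by $V_i$ and the curves $s=0$ and $s=1$. It shows that the annulus is oriented by $dt\wedge ds$, so that $\tau_i(s,t)=(s-2t-2,t)$. After translating $s$ by $2$ if necessary, either $s=3$ or $s=2$ belongs to an outer region. We use straight segments starting at $(1/2,-1)\in\partial M$.
\begin{itemize}
\item If $s=3$ is outer, let $K_i$ end at $(3/2,1)$. It crosses only the curve $s=1$, and $\tau_iK_i$ crosses only $s=0,3,2$.
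\item If $s=2$ is outer, let $K_i$ end at $(7/2,1)$. It crosses only $s=1,2,3$, and $\tau_iK_i$ crosses only $s=0$.
\end{itemize}
In both cases, $K_i$ misses the cycles of type $+$ and $\tau_iK_i$ misses those of type $-$. Both arcs miss the other cycles of type $0$.
\end{proof}

\subsection{Computation of the variation}

\begin{lemma}\label{lem:var}
Suppose that an arc $K$ meets a vanishing cycle $V$ once, and that $\rho K$ is isotopic rel endpoints to $\tau_VK$. Then $HF^*_\rho(K,K)$ is $\K$ in degree zero, and $\V(K)$ is a shift of $V$ with one of its spin structures.
\end{lemma}

\begin{proof}
We may assume $\rho K=\tau_VK$. Write $K^+$ and $K^-$ for small positive and negative Reeb push-offs of $K$. Then $K^-$ misses $\rho K$, so Theorem \ref{thm:finite} gives
\[
HF^*_\rho(K,K)\cong HF^*(K^+,K^-)\cong H^*(K)=\K.
\]

The arc $K^+$ meets $\rho K$ in two points $a$ and $b$, one near each end. The segments between them form a curve isotopic to $V$. Since $\Gamma$ comes from $HF^0(\phi)$, we have $\CO_K(\Gamma)=\alpha a+\alpha' b$ for some integers $\alpha,\alpha'$.

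Let $D$ be a small boundary-parallel arc which encloses the ends of $K^+$ and $\rho K$ near $a$ and meets each of them once. It is a zero object of $\WF(M)$, so $HF^*_\rho(K,D)=0$. By Theorem \ref{thm:finite} over $\Z$, the cap action $CF^*(\rho K,D)\to CF^*(K^+,D)$ is an isomorphism between groups of rank one. Sliding the puncture identifies it with the product with $\alpha a+\alpha' b$. There is one triangle with a corner at $a$. There is none with a corner at $b$, because $V$ is essential. Hence $\alpha=\pm1$, and likewise $\alpha'=\pm1$.

We finish with the standard surgery formula on surfaces \cite[Section 4]{HKK}. Suppose two arcs are joined at their two ends by chords $a,b$ of degree zero and close up to $V$. Then, for $\alpha\alpha'\neq0$, the cone of $\alpha a+\alpha' b$ is a shift of $V$ with a rank one local system of holonomy $\pm\alpha/\alpha'$. In our case the holonomy is $\pm1$, which amounts to a choice of spin structure.
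\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ec}]
Take the arcs of Lemma \ref{lem:arcs}, oriented so that $K_i\bullet V_i=1$. For $j<i$ we have
\[
0=\tau_iK_i\bullet V_j=K_i\bullet V_j-V_i\bullet V_j,
\]
so the collection is adapted.

The twists $\tau_j$ with $j>i$ fix $K_i$, and those with $j<i$ fix $\tau_iK_i$ up to isotopy. Hence $\rho K_i$ is isotopic to $\tau_iK_i$, and Lemma \ref{lem:var} applies. The shift in that lemma is odd, since $\var[K_i]=-[V_i]$. After regrading $K_i$ by an even integer, we get $\V(K_i)\simeq V_i[1]$.

Theorem \ref{thm:main}(1) now gives $HF^*_\rho(K_i,K_j)\cong HF^*(V_i,K_j)$. This vanishes for $i>j$, because $K_j$ misses $V_i$. Together with Lemma \ref{lem:var}, this shows that the collection is exceptional.
\end{proof}

\end{document}
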